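\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\{-1,1\}^n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\new}[1]{\|#1\|_{\mathrm{new}}}

\title{Strict contraction on tail spaces fails for $K$-convex Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function from $\cube$ to a Banach space $X$ lies in the \emph{$k$-th tail
space} if its Fourier coefficients below level $k$ vanish. Mendel and Naor
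proved that $X$ must be $K$-convex if the heat operator $T_t$ has $L_p$-norm
bounded away from $1$ on this space, uniformly in $n$. They conjectured that
every $K$-convex space has this \emph{strict contraction} property, for all
$k\ge1$, $t>0$ and $1<p<\infty$. We settle their conjecture as follows.
\begin{enumerate}
\item The conjecture is false, even for norms arbitrarily close to a Hilbert
norm. We use tensor powers to place the typical set of the noise on an almost
flat face of the unit ball.
\item For $2\le p<\infty$ we find where it starts to fail. Strict contraction
holds in every space at distance less than $\exp(\frac\pi2k\sinh t)$ from a
Hilbert space. The constant $\pi/2$ is optimal as $k\to\infty$, and the exponent
is optimal up to an absolute factor for all $k$ and $t$.
\item A Banach space has strict contraction under all of its equivalent norms
if and only if it is finite-dimensional.
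\end{enumerate}
\end{abstract}

\section{Introduction}\label{sec:intro}

Fourier analysis of vector-valued functions on the Boolean cube is a basic tool
in the geometry of Banach spaces and in the theory of metric embeddings. A
function $f$ from $\cube$ to a Banach space $X$ has an expansion
$f=\sum_S\widehat f(S)\chi_S$ with coefficients in $X$. The \emph{heat
operator} acts on it by
\[
 T_tf=\sum_{S\subseteq[n]}e^{-t|S|}\widehat f(S)\chi_S .
\]
We say that $f$ is in the \emph{$k$-th tail space} if $\widehat f(S)=0$ whenever
$|S|<k$. The quantity studied in this paper is
\[
 \lambda_p(X;k,t):=\sup\left\{\frac{\|T_tf\|_p}{\|f\|_p}\;:\;
 n\ge k,\ \ 0\neq f\colon\cube\to X\text{ in the $k$-th tail space}\right\}.
\]
Since $T_t$ is an averaging operator, $\lambda_p(X;k,t)\le1$. For a Hilbert
space and $p=2$, Parseval's identity gives the value $e^{-kt}$.

Mendel and Naor~\cite{MN14} needed upper bounds on this quantity for the base
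graph in their construction of super-expanders. The relevant class turned out
to be the \emph{$K$-convex} spaces, those for which the projection onto the first
Fourier level is bounded on $L_2$, uniformly in $n$.

\begin{theorem}[{\cite[Section~5]{MN14}}]\label{thm:MN}
Let $1<p<\infty$. If $X$ is $K$-convex, there are constants $A,B,C>0$,
depending on $X$ and $p$, such that for all $k\ge1$ and $t>0$,
\[
 \lambda_p(X;k,t)\le C\exp\bigl(-Ak\min\{t,t^B\}\bigr).
\]
Conversely, if $\lambda_p(X;k,t)<1$ for some $k$ and $t$, then $X$ is
$K$-convex.
\end{theorem}

Because of the factor $C$, the first statement gives $\lambda_p<1$ only when
$k$ or $t$ is large. Mendel and Naor conjectured that this restriction is
unnecessary.

\begin{conjecture}[{Strict contraction \cite[Section~5]{MN14}}]\label{con:main}
If $X$ is $K$-convex, then $\lambda_p(X;k,t)<1$ for all $k\ge1$, $t>0$ and
$1<p<\infty$.
\end{conjecture}

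The conjecture would make $K$-convexity equivalent to strict contraction at any
single choice of the parameters. It is different from the \emph{heat smoothing
conjecture} in the same paper, which asks whether one can take $B=1$ in
Theorem~\ref{thm:MN} while keeping the factor $C$. We do not address that
question here.

\subsection{Prior work}

Theorem~\ref{thm:MN} rests on Pisier's theorem~\cite{Pis82} that the heat
semigroup with values in a $K$-convex space is analytic. Heilman, Mossel and
Oleszkiewicz~\cite{HMO17} proved that
\[
 \lambda_p(\R;1,t)\le\exp\Bigl(-\frac{2p-2}{p^2-2p+2}\,t\Bigr),
\]
and noted that the same bound holds for Euclidean targets. Thus
Conjecture~\ref{con:main} is true for Hilbert norms. Eskenazis and
Ivanisvili~\cite{EI20} gave a new proof of the decay estimate in
Theorem~\ref{thm:MN} and sharpened the scalar bounds. Their vector-valued
estimate retains a multiplicative constant. We know of no earlier proof or
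refutation of Conjecture~\ref{con:main}.

The work closest to ours in technique concerns the $K$-convexity constant of a
space at distance $D$ from a Hilbert space. Pisier~\cite{Pis80} bounded it by
$O(1+\log D)$, using that the noise operator is contractive for real parameters
and bounded by $D$ for complex ones. Bourgain~\cite{Bou84} showed that the
logarithm is needed. We use the same two constraints. The use of bounded
one-variable polynomials to build vector-valued examples on the cube is also
not new; see~\cite{Bou84,EI20}.

\subsection{Our contributions}

Call $X$ \emph{$D$-Hilbertian} if it has an inner-product norm $|\cdot|$ with
\[
 D^{-1/2}|v|\le\|v\|\le D^{1/2}|v|\qquad\text{for all }v\in X.
\]
Such a space is $K$-convex, with $K$-convexity constant at most $D$. We describe
our three results in turn.

\subsection{A counterexample to the conjecture}

\begin{theorem}\label{thm:counter}
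For every $D>1$ there is a $D$-Hilbertian space $X_D$ such that
\[
 \lambda_p(X_D;k,t)=1
\]
for all $1\le p\le\infty$ and all $k\ge1$, $t>0$ with $9k\sinh t\le\log D$.
In particular, Conjecture~\ref{con:main} is false.
\end{theorem}

For any fixed $k$ and $t$, we may take $D$ large and obtain a counterexample at
those parameters. We may also take $D$ arbitrarily close to $1$ and obtain a
counterexample for small $t$.

Our use of typical sets parallels an argument of Arunachalam, Chakraborty, Kouck\'y, Saurabh
and de~Wolf~\cite{ACKSW}. To bound Fourier entropy, they pass to a tensor power,
keep only the typical sequences given by the asymptotic equipartition property
(AEP), and let the power tend to infinity so that the remaining sequences cost
nothing. We apply the AEP to the noise.

The vector $T_tf(x)$ is the average of $f(y)$ over outputs $y$ of the $n$-th
tensor power of a one-bit channel. By the AEP, almost all of these outputs have
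the same empirical correlation with $x$, namely $\rho=e^{-t}$. Averaging
therefore loses no norm if the vectors $f(y)$, for \emph{typical} $y$, lie on one
face of the unit ball. The other $y$ matter only in that $f(y)$ must stay in the
ball.

We arrange this with tensor powers of $y$. The inner product of
$(x/\sqrt n)^{\otimes j}$ and $(y/\sqrt n)^{\otimes j}$ is $s^j$, where $s$ is the
empirical correlation of $x$ and $y$. Combining several powers gives vectors
$f(y)$ and $\varphi_x$ in a Euclidean space with
$\ip{\varphi_x}{f(y)}\approx\kappa(s)$, for a polynomial $\kappa$ of our choice.
We choose $\kappa$ to vanish to order $k$ at $0$ and to attain its maximum
modulus $1$ on $[-1,1]$ at the \emph{interior} point $\rho$. We then intersect a
Euclidean ball with the slabs $|\ip{\varphi_x}{v}|\le1$. For example, when $k=1$
and $\rho\ge1/2$ one can take
$\kappa(s)=\frac32(s/\rho)-\frac12(s/\rho)^3$.

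In the limit $n\to\infty$ this construction loses nothing, and it gives an exact
formula.

\begin{definition}
A real power series $\kappa(z)=\sum_{j\ge k}\kappa_jz^j$ is
\emph{$(k,D)$-admissible} if $\sum_j|\kappa_j|\le D$ and $|\kappa|\le1$ on
$[-1,1]$. Let $\Lambda(k,t,D)$ be the supremum of $\kappa(e^{-t})$ over all
$(k,D)$-admissible $\kappa$.
\end{definition}

\begin{theorem}\label{thm:formula}
Let $D\ge1$. There is a $D$-Hilbertian space $X_D$ with
$\lambda_p(X_D;k,t)\ge\Lambda(k,t,D)$ for all $k\ge1$, $t>0$ and
$1\le p\le\infty$. Conversely, every $D$-Hilbertian space $X$ satisfies
$\lambda_2(X;k,t)\le\Lambda(k,t,D)$.
\end{theorem}

\subsection{The threshold for strict contraction}

Our second result measures how far from Hilbert space a counterexample must be.
Define
\[
 D_p(k,t):=\inf\{D:\ \lambda_p(X;k,t)=1\text{ for some $D$-Hilbertian }X\}.
\]

\begin{theorem}\label{thm:threshold}
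Let $2\le p<\infty$ and $t>0$. For every $k\ge1$,
\[
 \frac\pi2\,k\sinh t\le\log D_p(k,t)\le9k\sinh t,
 \qquad\text{and moreover}\qquad
 \lim_{k\to\infty}\frac{\log D_p(k,t)}{k}=\frac\pi2\sinh t .
\]
\end{theorem}

Comparing the norm directly with the Hilbert norm gives only
$\log D_2(k,t)\ge kt$. The true threshold has a larger constant for small $t$,
and its logarithm grows exponentially for large $t$. The lower bound comes from
the maximum principle on a slit strip. The matching upper bound comes from a
solution of a second-order differential equation whose first peak is its
highest.

\subsection{Equivalent norms}

$K$-convexity is unchanged when the norm is replaced by an equivalent one. Our
last result shows that the only spaces in which strict contraction survives all
such changes are the finite-dimensional ones.

\begin{theorem}\label{thm:renorm}
Fix $k\ge1$, $t>0$ and $1<p<\infty$. A Banach space $X$ satisfies
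$\lambda_p(X;k,t)<1$ under every equivalent norm if and only if
$\dim X<\infty$.
\end{theorem}

Thus every infinite-dimensional $K$-convex space becomes a counterexample to
Conjecture~\ref{con:main} after a suitable renorming.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects the facts we use. Section~\ref{sec:counter}
proves Theorems~\ref{thm:formula} and~\ref{thm:counter}.
Section~\ref{sec:threshold} proves Theorem~\ref{thm:threshold}, and
Section~\ref{sec:renorm} proves Theorem~\ref{thm:renorm}.
Section~\ref{sec:conclusion} lists some questions that we could not answer.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
Banach spaces are real and logarithms are natural. We write $[n]=\{1,\dots,n\}$
and $\rho=e^{-t}$ throughout. The \emph{empirical correlation} of $x,y\in\cube$
is $s(x,y)=\frac1n\sum_ix_iy_i$.

\paragraph{Fourier analysis.}
We refer to~\cite{OD14} for background. Let $\chi_S(x)=\prod_{i\in S}x_i$. For
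$f\colon\cube\to X$, let $\widehat f(S)=\E_x[f(x)\chi_S(x)]$ and
$\|f\|_p=(\E_x\|f(x)\|^p)^{1/p}$, with $x$ uniform. The level-$j$ part of $f$ is
$f^{=j}=\sum_{|S|=j}\widehat f(S)\chi_S$.

For $z\in[-1,1]$, write $y\sim N_z(x)$ if the products $x_iy_i$ are independent
signs with mean $z$. Then
\begin{equation}\label{eq:noise}
 \E_{y\sim N_z(x)}[f(y)]=\sum_jz^jf^{=j}(x).
\end{equation}
This operator is an average of translations, so it does not increase $\|f\|_p$.
For $z=\rho$ it is $T_t$.

\paragraph{Information theory.}
The \emph{strongly typical set} of the noise at $x$ is
\[
 \mathcal T_\delta(x)=\{y\in\cube:\ |s(x,y)-\rho|\le\delta\}.
\]
We need only the following form of the strong AEP (see~\cite{CT91}). It follows
from Chebyshev's inequality, since $s(x,y)$ has variance at most $1/n$.

\begin{fact}[Strong AEP]\label{fact:aep}
If $\delta=n^{-1/3}$, then
$\Pr_{y\sim N_\rho(x)}[y\notin\mathcal T_\delta(x)]\le\delta$ for every $x$.
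\end{fact}

\paragraph{Hypercontractivity.}
The first part below is due to Bonami and Beckner. The second follows from
Borell's reverse inequality; see~\cite{MORSS} and \cite[Chapter~10]{OD14}.

\begin{fact}\label{fact:hyper}
Let $t>0$.
\begin{enumerate}[label=(\roman*)]
\item If $1<p<\infty$ and $q=1+(p-1)\rho^{-2}$, then $\|T_tg\|_q\le\|g\|_p$
for every real-valued $g$.
\item If $x$ is uniform and $y\sim N_\rho(x)$, then for all $A,B\subseteq\cube$,
\[
 \Pr[x\in A,\ y\in B]\ge\bigl(\Pr[x\in A]\Pr[y\in B]\bigr)^{1/(1-\rho)} .
\]
\end{enumerate}
\end{fact}

\begin{lemma}\label{lem:L1}
Let $1<p<\infty$ and $t>0$. Let $f_m$ be $X$-valued functions on cubes of any
dimensions, with $\|f_m\|_p=1$ and $\|T_tf_m\|_p\to1$. Then
$\|T_tf_m\|_1\to1$.
\end{lemma}

\begin{proof}
Pointwise, $\|T_tf_m\|\le T_t\|f_m\|$. By Fact~\ref{fact:hyper}(i),
$\|T_tf_m\|_q\le1$ for a fixed $q>p$. H\"older's inequality gives a fixed
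$\theta\in(0,1)$ with
\[
 \|T_tf_m\|_p\le\|T_tf_m\|_1^\theta\,\|T_tf_m\|_q^{1-\theta}
 \le\|T_tf_m\|_1^\theta\le1 .\qedhere
\]
\end{proof}

\paragraph{Banach spaces.}
We use a weak form of Dvoretzky's theorem; see~\cite{MS86}.

\begin{fact}\label{fact:dvoretzky}If $Y$ is an infinite-dimensional Banach space and $H$ is a finite-dimensional
Euclidean space, there is a linear map $J\colon H\to Y$ with
$|v|/2\le\|Jv\|\le|v|$ for all $v\in H$.
\end{fact}

\paragraph{Complex analysis.}
The map $w\mapsto\tanh(w/2)$ sends the strip
$\Sigma=\{|\operatorname{Im}w|<\pi/2\}$ conformally onto the unit disc, and sends
$\R$ onto $(-1,1)$. Let $b>0$ be the point that is sent to $\rho$. Then
\begin{equation}\label{eq:b}
 \sinh b=\frac{2\rho}{1-\rho^2}=\frac1{\sinh t}.
\end{equation}
We use the extended maximum principle in the following form; see~\cite{Ran95}.

\begin{fact}\label{fact:max}
Let $u$ be subharmonic and bounded above on a domain $\Omega\subseteq\Sigma$. If
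$\limsup u\le0$ at every finite boundary point of $\Omega$, then $u\le0$ on
$\Omega$.
\end{fact}

\section{A counterexample to the conjecture}\label{sec:counter}

We first carry out the construction for one polynomial and one cube. We then
assemble these pieces into a single space, and finally choose the polynomial.

\subsection{Placing the typical set on a face}

\begin{proposition}\label{prop:block}
Let $\kappa$ be a $(k,D)$-admissible polynomial of degree $m$, and let $n\ge m$.
Put $\eta=Dm^2/n$ and $\delta=n^{-1/3}$. There are a finite-dimensional
Euclidean space $H$, a function $f\colon\cube\to H$ in the $k$-th tail space,
and vectors $\varphi_x\in H$, such that for all $x,y\in\cube$ and all $t>0$:
\begin{enumerate}[label=(\roman*)]
\item $|f(y)|\le\sqrt D$ and $|\varphi_x|\le\sqrt D$;
\item $|\ip{\varphi_x}{f(y)}|\le1+\eta$;
\item $\ip{\varphi_x}{T_tf(x)}\ge\kappa(\rho)-\eta-(Dm+2)\delta$.
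\end{enumerate}
\end{proposition}

The tensor power $y^{\otimes j}$ is not quite in the $j$-th tail space, because
an index tuple may contain a repetition. Such tuples are rare, so we drop them.
What remains still detects the empirical correlation, and the AEP then gives
(iii). The details follow.

\begin{proof}
For $k\le j\le m$, define the unit vector
\[
 W_j(y)=\binom nj^{-1/2}\bigl(\chi_S(y)\bigr)_{|S|=j}\in\R^{\binom nj}.
\]
Let $H$ be the orthogonal sum of these spaces, and set
\[
 f(y)=\bigoplus_{j=k}^m|\kappa_j|^{1/2}W_j(y),\qquad
 \varphi_x=\bigoplus_{j=k}^m\operatorname{sign}(\kappa_j)|\kappa_j|^{1/2}W_j(x).
\]
Every coordinate of $f$ is a multiple of a character of degree at least $k$, so
$f$ is in the $k$-th tail space. Also
$|f(y)|^2=|\varphi_x|^2=\sum_j|\kappa_j|\le D$, which is (i).

\begin{claim}\label{cl:type}
For all $x$ and $y$,\quad
$\bigl|\ip{\varphi_x}{f(y)}-\kappa(s(x,y))\bigr|\le\eta$.
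\end{claim}

\begin{proof}[Proof of Claim]
Choose $i_1,\dots,i_j\in[n]$ independently and uniformly, and let
$Z=\prod_{r=1}^jx_{i_r}y_{i_r}$. Then $\E Z=s(x,y)^j$. Conditioned on the indices
being distinct, the expectation of $Z$ is $\ip{W_j(x)}{W_j(y)}$. A repetition has
probability at most $j^2/(2n)$, and $|Z|=1$. Hence
\[
 \bigl|\ip{W_j(x)}{W_j(y)}-s(x,y)^j\bigr|\le j^2/n .
\]
Multiply by $|\kappa_j|$ and sum over $j$.
\end{proof}

Since $|\kappa|\le1$ on $[-1,1]$, the claim gives (ii). It also shows that the
typical set is almost on a face.

\begin{claim}\label{cl:face}
If $y\in\mathcal T_\delta(x)$, then
$\ip{\varphi_x}{f(y)}\ge\kappa(\rho)-\eta-Dm\delta$.
\end{claim}

\begin{proof}[Proof of Claim]
On $[-1,1]$ we have $|\kappa'|\le\sum_jj|\kappa_j|\le Dm$. Thus
$\kappa(s(x,y))\ge\kappa(\rho)-Dm\delta$, and Claim~\ref{cl:type} applies.
\end{proof}

For $y\notin\mathcal T_\delta(x)$, part (ii) gives
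$\ip{\varphi_x}{f(y)}\ge-1-\eta\ge\kappa(\rho)-\eta-2$. By Fact~\ref{fact:aep},
these $y$ have total probability at most $\delta$ under $N_\rho(x)$. Averaging
the two bounds over $y\sim N_\rho(x)$ proves (iii).
\end{proof}

\begin{remark}
Claim~\ref{cl:face} bounds $\varphi_x$ from below on the whole convex hull of
$f(\mathcal T_\delta(x))$. So the construction applies equally to any other
average over the typical set, such as the average over a Hamming sphere of
radius $\lfloor(1-\rho)n/2\rfloor$.
\end{remark}

\subsection{The exact formula}

\begin{theorem}[Restatement of Theorem~\ref{thm:formula}]
Let $D\ge1$. There is a $D$-Hilbertian space $X_D$ with
$\lambda_p(X_D;k,t)\ge\Lambda(k,t,D)$ for all $k\ge1$, $t>0$ and
$1\le p\le\infty$. Conversely, every $D$-Hilbertian space $X$ satisfies
$\lambda_2(X;k,t)\le\Lambda(k,t,D)$.
\end{theorem}

\begin{proof}
Let $\mathcal P$ be the countable set of nonzero $(1,D)$-admissible polynomials
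with rational coefficients. In the definition of $\Lambda(k,t,D)$ it is enough to
consider members of $\mathcal P$ that vanish to order at least $k$ at $0$.
Indeed, approximate the coefficients of an admissible series within a rational
$\varepsilon$ in $\ell_1$ by a finitely supported rational sequence, and divide
by $1+\varepsilon$. The result is admissible because $D\ge1$.

For each $\kappa\in\mathcal P$ and each $n\ge\deg\kappa$, apply
Proposition~\ref{prop:block} with $k$ equal to the order of vanishing of
$\kappa$. Give the resulting space $H$ the norm
\[
 \|v\|=\max\Bigl\{D^{-1/2}|v|,\ \max_{x\in\cube}|\ip{\varphi_x}{v}|\Bigr\}.
\]
By (i), $D^{-1/2}|v|\le\|v\|\le D^{1/2}|v|$. Let $X_D$ be the $\ell_2$-sum of
these countably many normed spaces. It is $D$-Hilbertian and contains each of
them isometrically.

By (i) and (ii), $\|f(y)\|\le1+\eta$ for every $y$. By (iii),
$\|T_tf(x)\|\ge\kappa(\rho)-\eta-(Dm+2)\delta$ for every $x$. Both bounds are
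pointwise, so they hold for every $L_p$ norm. Keeping $\kappa$ fixed and letting
$n\to\infty$ gives $\lambda_p(X_D;k,t)\ge\kappa(\rho)$ whenever $\kappa$ vanishes
to order at least $k$. This proves the first statement.

For the converse, let $X$ be $D$-Hilbertian and let $f$ be in the $k$-th tail
space with $\|f\|_2=1$. Identify $X^*$ with $X$ through the inner product. The
dual norm then also lies between $D^{-1/2}|\cdot|$ and $D^{1/2}|\cdot|$. Choose
$g\colon\cube\to X^*$ with $\|g\|_2=1$ and $\E\ip{g}{T_tf}=\|T_tf\|_2$. Put
\[
 \kappa(z)=\sum_{j\ge k}z^j\,\E\ip{g^{=j}}{f^{=j}} .
\]
By~\eqref{eq:noise}, $|\kappa|\le1$ on $[-1,1]$ and $\kappa(\rho)=\|T_tf\|_2$.
Cauchy--Schwarz and Parseval's identity for the norm $|\cdot|$ give
\[
 \sum_j|\kappa_j|\le\bigl(\E|g|^2\bigr)^{1/2}\bigl(\E|f|^2\bigr)^{1/2}\le D .
\]
So $\kappa$ is $(k,D)$-admissible, and $\|T_tf\|_2\le\Lambda(k,t,D)$.
\end{proof}

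\subsection{Proof of Theorem~\ref{thm:counter}}

By Theorem~\ref{thm:formula}, it remains to prove the following.

\begin{lemma}\label{lem:upper}
If $\log D\ge9k\sinh t$, then $\Lambda(k,t,D)=1$.
\end{lemma}

\begin{proof}
If $\kappa$ is $(1,D_0)$-admissible and $\kappa(\rho)=1$, then $\kappa^k$ is
$(k,D_0^k)$-admissible and $\kappa^k(\rho)=1$. So we may assume $k=1$.

\medskip\noindent\emph{Case 1: $t\le1/2$.}
Let $m=2\lfloor1/(2t)\rfloor+1$. Then $m\ge3$ is odd and
$1/(2t)\le m-1\le1/t$. Take
\[
 \kappa(z)=\frac{m(z/\rho)-(z/\rho)^m}{m-1}.
\]
This odd polynomial increases from $0$ to $1$ on $[0,\rho]$. On $[\rho,1]$ it
decreases to
\[
 \kappa(1)=e^t\,\frac{m-e^{(m-1)t}}{m-1},
\]
which is positive because $e^{(m-1)t}\le e<m$. Hence $|\kappa|\le1$ on $[-1,1]$.
Finally,
\[
 \sum_j|\kappa_j|=e^t\Bigl(1+\frac{1+e^{(m-1)t}}{m-1}\Bigr)
 \le e^t(1+8t)\le e^{9t}\le e^{9\sinh t}.
\]

\medskip\noindent\emph{Case 2: $t>1/2$.}
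Take $\kappa(z)=\sin(\pi z/(2\rho))$. Then $|\kappa|\le1$ on $\R$ and
$\kappa(\rho)=1$. Since $e^t/\sinh t=2/(1-e^{-2t})<4$,
\[
 \sum_j|\kappa_j|=\sinh(\pi e^t/2)\le e^{2\pi\sinh t}\le e^{9\sinh t}.\qedhere
\]
\end{proof}

\section{The threshold for strict contraction}\label{sec:threshold}

We restate the result and reduce it to two lemmas about $\Lambda$.

\begin{theorem}[Restatement of Theorem~\ref{thm:threshold}]
Let $2\le p<\infty$ and $t>0$. Then
$\frac\pi2k\sinh t\le\log D_p(k,t)\le9k\sinh t$ for every $k\ge1$, and
$k^{-1}\log D_p(k,t)\to\frac\pi2\sinh t$ as $k\to\infty$.
\end{theorem}

\begin{proof}
Suppose $X$ is $D$-Hilbertian and $\lambda_p(X;k,t)=1$. Take tail functions $f_m$
with $\|f_m\|_p=1$ and $\|T_tf_m\|_p\to1$. Then $\|f_m\|_2\le1$, and
Lemma~\ref{lem:L1} gives $\|T_tf_m\|_2\ge\|T_tf_m\|_1\to1$. Thus
$\lambda_2(X;k,t)=1$. Together with Theorem~\ref{thm:formula}, this shows
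\[
 D_p(k,t)=\inf\{D:\ \Lambda(k,t,D)=1\}.
\]
The theorem now follows from Lemma~\ref{lem:upper} and from
Lemmas~\ref{lem:lower} and~\ref{lem:sharp} below.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
If $\log D<\frac\pi2k\sinh t$, then $\Lambda(k,t,D)<1$.
\end{lemma}

\begin{proof}
By~\eqref{eq:b}, we can choose $a>b$ with $\log D\le\pi k/(2\sinh a)$. Let
$\Omega$ be the strip $\Sigma$ with the rays $(-\infty,-a]$ and $[a,\infty)$
removed. In $\Sigma$, the value $\sinh w$ is real only when $w$ is real. So,
with the principal square root,
\[
 V(w)=\frac{1}{\sinh w}\sqrt{1-\frac{\sinh^2w}{\sinh^2a}}
\]
is holomorphic on $\Omega\setminus\{0\}$. It is odd, and has a simple pole of
residue $1$ at $0$. The periods of $V$ are therefore imaginary, and
\[
 u(w)=\operatorname{Re}\int_a^wV(\zeta)\,d\zeta
\]
is a single-valued harmonic function on $\Omega\setminus\{0\}$. It is continuous
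up to the boundary, satisfies $u(-w)=u(\bar w)=u(w)$, and $u(w)-\log|w|$ is
harmonic near $0$.

\begin{claim}
The function $u$ equals $0$ on the two rays and $\pi/(2\sinh a)$ on the two edges
of $\Sigma$. It is bounded outside any neighbourhood of $0$.
\end{claim}

\begin{proof}[Proof of Claim]
The boundary values of $V$ on $(a,\infty)$ are imaginary, so $u=0$ there. On the
upper edge, $\sinh(r+i\pi/2)=i\cosh r$. So $V$ is imaginary on this edge and $u$
is constant on it. As $r\to+\infty$, we have $V(r+iv)\to-i/\sinh a$ uniformly in
$0<v\le\pi/2$. Integrating vertically from the ray gives
$u(r+iv)\to v/\sinh a$ uniformly. This identifies the constant, and the
symmetries of $u$ give the rest.
\end{proof}

Let $\kappa\neq0$ be $(k,D)$-admissible and put $G(w)=\kappa(\tanh(w/2))$. This
function is holomorphic on $\Sigma$ and continuous on its closure. It satisfies
$|G|\le D$ everywhere and $|G|\le1$ on $\R$, and it vanishes to order at least
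$k$ at $0$. Hence $\log|G|-ku$ extends to a subharmonic function on $\Omega$. By
the claim and the choice of $a$, it is bounded above, and at most $0$ on the
boundary. Applying Fact~\ref{fact:max} and evaluating at $w=b$, we get
\[
 |\kappa(\rho)|\le e^{ku(b)}=\exp\Bigl(-k\int_b^aV(r)\,dr\Bigr).
\]
Since $V>0$ on $(0,a)$, the right side is less than $1$. It does not depend on
$\kappa$.
\end{proof}

\subsection{Optimality of the constant}

\begin{lemma}\label{lem:sharp}
Fix $t>0$ and $0<b_0<b$. There is a constant $C=C(t,b_0)$ such that, for all
large $k$,
\[
 \Lambda\Bigl(k,\,t,\,C\exp\Bigl(\frac{\pi k}{2\sinh b_0}\Bigr)\Bigr)=1 .
\]
\end{lemma}

Letting $b_0\uparrow b$ and using~\eqref{eq:b} gives the limit in
Theorem~\ref{thm:threshold}. The proof uses Sonine's classical method for
comparing the successive peaks of a solution of a differential equation;
see~\cite{Sze75}.

\begin{proof}
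Fix $b_0<b_1<b_2<b$, let $k\ge2$, and put $\sigma=k/\sinh b_0$. Consider
\[
 Y''+QY=0,\qquad Q(w)=\sigma^2-\frac{k(k-1)}{\sinh^2w}.
\]
The origin is a regular singular point with exponents $k$ and $1-k$. Let $Y$ be
the Frobenius solution with $Y(w)=w^k(1+O(w^2))$. It is holomorphic at $0$, and
$Q$ has no other singularity in $|\operatorname{Im}w|<\pi$. So $Y$ is holomorphic
on that whole strip. It is real on $\R$ and satisfies $Y(-w)=(-1)^kY(w)$.

Along a horizontal line on which $Q$ is real and positive, the equation gives
\begin{equation}\label{eq:energy}
 \mathcal E:=|Y|^2+\frac{|Y'|^2}{Q},\qquad
 \frac{d\mathcal E}{dr}=-\frac{Q'}{Q^2}\,|Y'|^2,
\end{equation}
where $r=\operatorname{Re}w$.

\begin{claim}\label{cl:peak}
For large $k$, the maximum of $|Y|$ on $\R$ equals $Y(w_1)$ for some
$w_1\in(0,b_2)$. Moreover $\mathcal E\le Y(w_1)^2$ on $[w_1,\infty)$.
\end{claim}

\begin{proof}[Proof of Claim]
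The function $Q$ is increasing on $(0,\infty)$ and has a single zero $w_0$ there.
On $(0,w_0]$ we have $Q\le0$, so $Y$ is positive, convex and strictly increasing.

On $[b_1,\infty)$ we have $Q\ge c^2k^2$, where
$c^2=\sinh^{-2}b_0-\sinh^{-2}b_1>0$. By Sturm's comparison theorem, $Y$ has a
zero in $[b_1,b_1+\pi/(ck)]$. For large $k$ this interval lies in $[b_1,b_2]$.
By Rolle's theorem, $Y'$ has a first positive zero $w_1$, and $w_0<w_1<b_2$.

The function $Y$ increases on $[0,w_1]$. On $[w_1,\infty)$ both $Q$ and $Q'$ are
positive, so~\eqref{eq:energy} gives
$Y^2\le\mathcal E\le\mathcal E(w_1)=Y(w_1)^2$. Parity handles the negative axis.
\end{proof}

Rescale $Y$ so that $Y(w_1)=1$.

\begin{claim}\label{cl:strip}
$|Y|\le e^{\pi\sigma/2}$ on $\Sigma$.
\end{claim}

\begin{proof}[Proof of Claim]
For real $r\ge w_1$ we have $0<Q(r)\le\sigma^2$. So Claim~\ref{cl:peak} gives
$Y(r)^2+Y'(r)^2/\sigma^2\le1$.

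A solution of $Z''+\sigma^2Z=0$ with real data at $r$ satisfies
\[
 |Z(r+iv)|^2+\sigma^{-2}|Z'(r+iv)|^2
 =\bigl(Z(r)^2+\sigma^{-2}Z'(r)^2\bigr)\cosh(2\sigma v).
\]
As $r\to+\infty$, $Q(r+iv)\to\sigma^2$ uniformly in $|v|\le\pi/2$. Solutions on
this vertical segment depend continuously on the coefficient, so
\begin{equation}\label{eq:infinity}
 \limsup_{r\to+\infty}\ \max_{|v|\le\pi/2}
 \bigl(|Y(r+iv)|^2+\sigma^{-2}|Y'(r+iv)|^2\bigr)
 \le\cosh(\pi\sigma)\le e^{\pi\sigma}.
\end{equation}
Together with parity, this shows that $Y$ is bounded on $\overline\Sigma$.

On the upper edge, $Q(r+i\pi/2)=\sigma^2+k(k-1)/\cosh^2r$. This is real, at least
$\sigma^2$, and decreasing for $r\ge0$. By~\eqref{eq:energy}, $\mathcal E$ is
nondecreasing on this half-line. By~\eqref{eq:infinity} it is therefore at most
$e^{\pi\sigma}$ there. Parity and reflection give $|Y|\le e^{\pi\sigma/2}$ on both
edges of $\Sigma$. Now apply Fact~\ref{fact:max} to $\log|Y|-\pi\sigma/2$.
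\end{proof}

Define $F(z)=\sum_{j\ge k}F_jz^j$ on the unit disc by $F(\tanh(w/2))=Y(w)$. Its
coefficients are real, and $|F_j|\le e^{\pi\sigma/2}$ by Claim~\ref{cl:strip} and
Cauchy's estimate. By Claim~\ref{cl:peak}, $|F|\le1$ on $(-1,1)$ and
$F(\tanh(w_1/2))=1$. Put
\[
 \theta=\frac{\tanh(w_1/2)}{\rho},\qquad
 \theta_0=\frac{\tanh(b_2/2)}{\rho},\qquad \kappa(z)=F(\theta z).
\]
Then $\theta\le\theta_0<1$, so $|\kappa|\le1$ on $[-1,1]$. Also $\kappa(\rho)=1$
and $\sum_j|\kappa_j|\le e^{\pi\sigma/2}/(1-\theta_0)$. This proves the lemma with
$C=1/(1-\theta_0)$.
\end{proof}

\section{Equivalent norms}\label{sec:renorm}

We prove the two directions of Theorem~\ref{thm:renorm} separately.

\subsection{Infinite-dimensional spaces}

\begin{proposition}
Let $X$ be infinite-dimensional and let $D\ge1$. There is a norm $\new{\cdot}$
on $X$ with $D^{-1/2}\|v\|\le\new{v}\le6D^{1/2}\|v\|$, under which
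$\lambda_p(X;k,t)\ge\Lambda(k,t,D)$ for all $k$, $t$ and $p$.
\end{proposition}

Taking $D=e^{9k\sinh t}$ and applying Lemma~\ref{lem:upper} gives one direction
of Theorem~\ref{thm:renorm}.

\begin{proof}
List the pieces used in the proof of Theorem~\ref{thm:formula} as
$(H_\ell,f_\ell,(\varphi_{\ell,x})_x)$ for $\ell=1,2,\dots$. We choose linear maps
$J_\ell\colon H_\ell\to X$ and functionals $\psi_{\ell,x}\in X^*$ by induction.

At step $\ell$, let $F=J_1H_1+\dots+J_{\ell-1}H_{\ell-1}$. Choose finitely many
functionals $\xi$ of norm one such that $\|u\|\le2\max_\xi|\xi(u)|$ for all
$u\in F$. Let $Y$ be the common kernel of these functionals and of all the
$\psi_{\ell',x}$ with $\ell'<\ell$. It has finite codimension, so
Fact~\ref{fact:dvoretzky} gives $J_\ell\colon H_\ell\to Y$ with
$|v|/2\le\|J_\ell v\|\le|v|$.

For $u\in F$ and $v\in H_\ell$ we have $\|u\|\le2\|u+J_\ell v\|$, and hence
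\[
 |v|\le2\|J_\ell v\|\le6\|u+J_\ell v\| .
\]
So $\psi_{\ell,x}(u+J_\ell v):=\ip{\varphi_{\ell,x}}{v}$ is a well-defined
functional on $F+J_\ell H_\ell$, of norm at most $6\sqrt D$. Extend it to $X$ by
the Hahn--Banach theorem. This completes step $\ell$.

By construction, $\psi_{\ell,x}$ vanishes on $J_{\ell'}H_{\ell'}$ for all
$\ell'\ne\ell$. Define
\[
 \new{v}=\max\Bigl\{D^{-1/2}\|v\|,\ \sup_{\ell,x}|\psi_{\ell,x}(v)|\Bigr\}.
\]
This norm satisfies the stated inequalities. By Proposition~\ref{prop:block},
\[
 \new{J_\ell f_\ell(y)}\le1+\eta,\qquad
 \new{T_t(J_\ell f_\ell)(x)}\ge\kappa(\rho)-\eta-(Dm+2)\delta
\]
for all $x$ and $y$, where $\kappa,m,\eta,\delta$ are the parameters of the
$\ell$-th piece. We finish as in the proof of Theorem~\ref{thm:formula}.
\end{proof}

\subsection{Finite-dimensional spaces}

\begin{proposition}
If $\dim X<\infty$, then $\lambda_p(X;k,t)<1$ for all $k\ge1$, $t>0$ and
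$1<p<\infty$.
\end{proposition}

\begin{proof}
It suffices to treat $k=1$. Suppose there are mean-zero functions $f_m$ with
$\|f_m\|_p=1$ and $\|T_tf_m\|_p\to1$. By Lemma~\ref{lem:L1}, both $\|T_tf_m\|_1$
and $\|f_m\|_1$ tend to $1$.

For each $x$, choose $\phi_{m,x}$ in the unit ball $B^*$ of $X^*$ with
$\phi_{m,x}(T_tf_m(x))=\|T_tf_m(x)\|$. Let $\mu_m$ be the law of
$(\phi_{m,x},f_m(y))$ on $B^*\times X$, where $x$ is uniform and
$y\sim N_\rho(x)$. These laws are tight, since $X$ is finite-dimensional and
$\|f_m\|_p=1$. Pass to a subsequence converging weakly to a law $\mu$, with
marginals $\alpha$ and $\beta$. As $p>1$, uniform integrability gives
\begin{equation}\label{eq:beta}
 \int v\,d\beta(v)=0,\qquad\int\|v\|\,d\beta(v)=1 .
\end{equation}

The function $\Theta(\phi,v)=\|v\|-\phi(v)$ is continuous and nonnegative on
$B^*\times X$, and
\[
 \int\Theta\,d\mu_m=\|f_m\|_1-\|T_tf_m\|_1\longrightarrow0 .
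\]
Hence $\Theta$ vanishes on the support of $\mu$.

For open sets $U\subseteq B^*$ and $U'\subseteq X$, Fact~\ref{fact:hyper}(ii) and
the portmanteau theorem give
\[
 \mu\bigl(\overline U\times\overline{U'}\bigr)
 \ge\bigl(\alpha(U)\beta(U')\bigr)^{1/(1-\rho)} .
\]
So the support of $\mu$ contains the product of the supports of $\alpha$ and
$\beta$. Fix any $\phi$ in the support of $\alpha$. Then $\phi(v)=\|v\|$ for
$\beta$-almost every $v$. Integrating this identity contradicts~\eqref{eq:beta}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We disproved the strict contraction conjecture of Mendel and Naor by flattening
a Euclidean ball along the typical sets of the noise. The construction gives the
exact worst-case $L_2$ norm of the heat operator on tail spaces at each distance
from Hilbert space. It locates the distance at which strict contraction is lost,
and it can be carried out inside every infinite-dimensional Banach space.

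The following questions are left open by our arguments.
\begin{enumerate}
\item Does every $K$-convex space have \emph{some} equivalent norm under which
$\lambda_p(X;k,t)<1$ for all $k$, $t$ and $1<p<\infty$? Our counterexamples do
not rule this out.
\item What is $D_p(k,t)$ for $1<p<2$? Our upper bounds hold in this range, but
our lower bound uses $p\ge2$.
\item For a fixed distance $D$ above the threshold, how does the largest value
of $\lambda_2(X;k,t)$ over $N$-dimensional $D$-Hilbertian spaces approach $1$ as
$N\to\infty$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ACKSW}
S.~Arunachalam, S.~Chakraborty, M.~Kouck\'y, N.~Saurabh and R.~de~Wolf.
Improved bounds on Fourier entropy and min-entropy.
arXiv preprint, 2018. Extended abstract in \emph{Proceedings of STACS}, 2020.

\bibitem{Bou84}
J.~Bourgain. On martingales transforms in finite dimensional lattices with an
appendix on the $K$-convexity constant. \emph{Math. Nachr.} 119 (1984), 41--53.

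\bibitem{CT91}
T.~M. Cover and J.~A. Thomas. \emph{Elements of Information Theory}. Wiley, 1991.

\bibitem{EI20}
A.~Eskenazis and P.~Ivanisvili. Polynomial inequalities on the Hamming cube.
\emph{Probab. Theory Related Fields} 178 (2020), 235--287. arXiv:1902.02406.

\bibitem{HMO17}
S.~Heilman, E.~Mossel and K.~Oleszkiewicz. Strong contraction and influences in
tail spaces. \emph{Trans. Amer. Math. Soc.} 369 (2017), 4843--4863.
arXiv:1406.7855.

\bibitem{MN14}
M.~Mendel and A.~Naor. Nonlinear spectral calculus and super-expanders.
\emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 119 (2014), 1--95. arXiv:1207.4705.

\bibitem{MS86}
V.~D. Milman and G.~Schechtman. \emph{Asymptotic Theory of Finite Dimensional
Normed Spaces}. Lecture Notes in Mathematics 1200, Springer, 1986.

\bibitem{MORSS}
E.~Mossel, R.~O'Donnell, O.~Regev, J.~Steif and B.~Sudakov. Non-interactive
correlation distillation, inhomogeneous Markov chains, and the reverse
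Bonami--Beckner inequality. \emph{Israel J. Math.} 154 (2006), 299--336.

\bibitem{OD14}
R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press,
2014.

\bibitem{Pis80}
G.~Pisier. Sur les espaces de Banach $K$-convexes. \emph{S\'eminaire d'analyse
fonctionnelle}, \'Ecole Polytechnique, 1979--1980.

\bibitem{Pis82}
G.~Pisier. Holomorphic semi-groups and the geometry of Banach spaces.
\emph{Ann. of Math.} 115 (1982), 375--392.

\bibitem{Ran95}
T.~Ransford. \emph{Potential Theory in the Complex Plane}. Cambridge University
Press, 1995.

\bibitem{Sze75}
G.~Szeg\H{o}. \emph{Orthogonal Polynomials}. Fourth edition, American
Mathematical Society, 1975.

\end{thebibliography}
\end{document}
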